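\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}

\title{The maximum size of diameter-critical digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is diameter-critical if deleting any one of its arcs increases its diameter.
We show that a diameter-critical digraph on $n$ vertices with diameter at least $2$
has at most $(1/2+o(1))n^2$ arcs. The constant is best possible, so this solves
the directed Murty--Simon problem asymptotically. The proof combines the triangle
removal lemma with an exact Tur\'an-type result for sets of arcs that lie on unique short paths.
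We also show that the optimal constant tends to $1/4$ as the diameter grows.
\end{abstract}

\section{Introduction}

How dense can a network be if every link is needed to maintain its diameter?
For undirected graphs this question has been studied since the 1960s.
A graph is \emph{diameter-$k$-critical} if it has diameter $k$ and the deletion of any edge increases the diameter.
The Murty--Simon conjecture (see \cite{CH}), also attributed to Ore \cite{Ore} and Plesn\'ik \cite{P1},
asserts that a diameter-$2$-critical graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$ edges,
with the balanced complete bipartite graph as the only extremal example.
Bounds with larger constants were given by Plesn\'ik \cite{P1}, Caccetta and H\"aggkvist \cite{CH} and Fan \cite{Fan}.
The correct constant was first obtained by F\"uredi \cite{Fu}, who used the Ruzsa--Szemer\'edi theorem \cite{RS}
to prove an asymptotic bound and then refined it to prove the conjecture for large $n$.
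Very recently, Das and Fox \cite{DF} proved the conjectured bound for every $n$.
For $k\ge 3$ the correct constant is not known; see Krishnamoorthy and Nandakumar \cite{KN},
Loh and Ma \cite{LM}, and Wang, Zhang and Zhu \cite{WZZ}.

Critical digraphs have also been studied since the work of Plesn\'ik \cite{P1,P2}.
Replacing each edge of a diameter-$2$-critical graph by two opposite arcs gives a diameter-$2$-critical digraph,
so the extremal problem for digraphs contains the one for graphs.
The directed Murty--Simon problem asks whether $n^2/2$ is an upper bound for the number of arcs in general.
This is true if no arc is bypassed by a path of length two, by the directed version of Mantel's theorem
due to Brown and Harary \cite{BH}. However, the results above for graphs apply only to symmetric digraphs,
and we know of no earlier bound for general digraphs with the constant $1/2$.

One difficulty is the variety of nearly extremal examples.
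Besides complete bipartite digraphs, they include tournaments,
and digraphs in which half of the vertices span a complete subdigraph (see Subsection \ref{constructions}).
Another is that F\"uredi's counting argument has no direct analogue.
It rests on the inequality that the number of edges of a graph,
plus the number of pairs of vertices with disjoint neighbourhoods, is at most $n^2/2$.
If we direct all edges of a balanced complete bipartite graph the same way,
then we have about $n^2/4$ arcs and no paths of length two, so the corresponding sum over ordered pairs is about $5n^2/4$
rather than at most $n^2$.

\subsection{Diameter-critical digraphs}

Our digraphs are finite and have no loops or parallel arcs, but may contain both $(x,y)$ and $(y,x)$.
All paths and walks are directed. We write $e(D)$ for the number of arcs of $D$,
and $d_D(x,y)$ for the distance from $x$ to $y$.
We say that $D$ is \emph{diameter-$k$-critical} if it has diameter $k$,
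and $D-e$ has larger (possibly infinite) diameter for every arc $e$.
Let $f(n,k)$ be the maximum number of arcs in such a digraph on $n$ vertices.
The case $k=1$ is just the complete digraph, so we assume $k\ge2$. Our main result is the following.

\begin{thm}\label{main}
For every $\eps>0$ there is $n_0$ such that if $n>n_0$ and $k\ge2$ then every diameter-$k$-critical digraph
on $n$ vertices has at most $(1/2+\eps)n^2$ arcs. Moreover, $f(n,2)=(1/2+o(1))n^2$.
\end{thm}

We stress that this result is asymptotic: we do not prove the exact bound $n^2/2$
(see the concluding remarks).

For diameter $2$ the constant for digraphs is thus twice that for graphs.
For large diameter the two problems behave differently.
A diameter-$k$-critical graph has $O(n^2/k)$ edges \cite{LM}, whereas for digraphs we have the following.

\begin{thm}\label{large}
For any fixed $k\ge3$ we have
$\left(\tfrac14-o(1)\right)n^2\le f(n,k)\le\left(\tfrac14+\tfrac{2}{k-2}+o(1)\right)n^2$.
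\end{thm}

\subsection{Tight pairs and separated sets}

Theorem \ref{main} follows from an exact result about arbitrary digraphs.
By a \emph{pair} we always mean an ordered pair of distinct vertices.
A path is \emph{short} if it has length $1$ or $2$.
A pair $(x,y)$ is \emph{tight} in $D$ if $D$ has exactly one short path from $x$ to $y$;
we call this the \emph{path of} $(x,y)$.
An arc is \emph{essential} if it lies on the path of some tight pair.
A set $F$ of arcs is \emph{separated} if every $e\in F$ lies on the path of some tight pair
that contains no other arc of $F$.

\begin{thm}\label{separated}
Any separated set of arcs in a digraph on $n$ vertices has size at most $n^2/2$.
\end{thm}

Each arc of a separated set has its own tight pair.
If these pairs were all non-arcs then the theorem would be immediate,
so the whole problem lies in the arcs that are their own tight pairs.
For each of these we must find another pair, and the natural candidates may already belong to other arcs.
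Assigning non-edges to edges is a familiar approach to the undirected problem (see e.g.\ \cite{HW}),
and we take from Das and Fox \cite{DF} the idea of organising the argument around a maximal matching.
In a graph the unmatched vertices form an independent set.
In our setting they can span any oriented graph, and most of the proof is concerned with the arcs between them.

In the next section we reduce Theorem \ref{main} to Theorem \ref{separated} and describe the constructions.
We prove Theorem \ref{separated} in Section 3 and Theorem \ref{large} in Section 4,
and finish with some open problems.

\section{Preliminaries}

The first subsection shows that all arcs of a critical digraph are essential.
The second shows that almost all essential arcs can be put in one separated set,
and deduces Theorem \ref{main} from Theorem \ref{separated}.
The third contains the constructions.

\subsection{Essential arcs}

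Suppose $D$ is diameter-$k$-critical and $e$ is an arc of $D$.
Then there is a pair $(x,y)$ with $d_D(x,y)\le k<d_{D-e}(x,y)$.
We fix such a pair and a shortest path $P_e$ from $x$ to $y$ in $D$.
Note that $P_e$ contains $e$, as does every walk of length at most $k$ from $x$ to $y$.

\begin{fact}\label{subpath}
Let $Q$ be a subpath of $P_e$ from $s$ to $t$ that contains $e$.
Then every shortest path from $s$ to $t$ contains $e$.
\end{fact}

\begin{proof}
Otherwise, substituting such a path for $Q$ gives a walk from $x$ to $y$ that avoids $e$ and has the same length as $P_e$.
\end{proof}

\begin{lemma}\label{essential}
If $k\ge2$ then every arc of a diameter-$k$-critical digraph is essential.
\end{lemma}

\begin{proof}
Consider any arc $e$. If $P_e$ consists only of $e$ then, as $k\ge2$,
there is no path of length $2$ from the tail of $e$ to its head, so $e$ is itself a tight pair.
Otherwise, let $Q$ be a subpath of $P_e$ of length $2$ containing $e$, say from $s$ to $t$.
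Then $d_D(s,t)=2$. Any other path of length $2$ from $s$ to $t$ has a different middle vertex,
and so avoids $e$, which is impossible by Fact \ref{subpath}. Thus $(s,t)$ is tight with path $Q$.
\end{proof}

\subsection{Removing shared paths}

We use the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}\label{removal}
For every $\alpha>0$ there is $\delta>0$ such that any graph on $N$ vertices with at most $\delta N^3$ triangles
can be made triangle-free by deleting at most $\alpha N^2$ edges.
\end{lemma}

The following consequence is the directed version of a step in F\"uredi's proof \cite{Fu}.

\begin{lemma}\label{clean}
For every $\eps>0$ there is $n_0$ such that any digraph $D$ on $n>n_0$ vertices has a separated set
containing all but at most $\eps n^2$ of its essential arcs.
\end{lemma}

\begin{proof}
Form a tripartite graph $G$ on three copies $\{x_i: x\in V(D)\}$, $i=1,2,3$, of $V(D)$.
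For each arc $(x,y)$ we include the edges $x_1y_2$ and $x_2y_3$,
and for each tight pair $(x,y)$ with $d_D(x,y)=2$ we include the edge $x_1y_3$.
The triangles of $G$ correspond to the tight pairs at distance $2$, so there are at most $n^2$ of them.
By Lemma \ref{removal} with $N=3n$ and $\alpha=\eps/9$, for large $n$ there is a set of at most $\eps n^2$ edges
meeting every triangle.

Replace each edge $x_1y_2$ or $x_2y_3$ of this set by the arc $(x,y)$,
and each edge $x_1y_3$ by the first arc on the path of $(x,y)$.
We obtain a set $X$ of at most $\eps n^2$ arcs meeting the path of every tight pair at distance $2$.
Let $F$ be the set of essential arcs not in $X$.
Each $e\in F$ lies on the path of a tight pair, and if this path has another arc then that arc is in $X$.
Thus $F$ is separated.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
Let $n_0$ be given by Lemma \ref{clean}, and let $D$ be diameter-$k$-critical on $n>n_0$ vertices, where $k\ge2$.
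By Lemmas \ref{essential} and \ref{clean} there is a separated set $F$ with $e(D)\le|F|+\eps n^2$.
By Theorem \ref{separated} we have $|F|\le n^2/2$, which gives the upper bound.
For the lower bound, take a balanced complete bipartite graph on $n\ge3$ vertices and replace each edge by two opposite arcs.
This digraph has diameter $2$ and $\lfloor n^2/2\rfloor$ arcs, and each arc is a tight pair, so it is critical. \qed

\subsection{Constructions}\label{constructions}

We describe two more diameter-$2$-critical digraphs. Both have $\binom n2$ arcs,
and they are far from each other and from any bipartite digraph.
Note that a digraph of diameter $2$ is critical if all of its arcs are essential.

For the first, let $n=2m\ge4$ and take vertices $u_1,\dots,u_m,x_1,\dots,x_m$.
The arcs are $(x_i,u_i)$ for all $i$, and $(u_i,u_j)$ and $(u_i,x_j)$ for all $i\ne j$.
This digraph has diameter $2$. As $u_i$ is the only out-neighbour of $x_i$,
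the pairs $(x_i,u_j)$ and $(x_i,x_j)$ with $i\neq j$ are tight, and their paths cover all arcs.

The second is a tournament (critical tournaments were studied by Plesn\'ik \cite{P2}).
Let $n\ge3$ be odd and write $i^*=n+1-i$.
Start from the transitive tournament with arcs $(i,j)$ for $1\le i<j\le n$, and reverse the arcs $(i,i^*)$.
If $x>y$ then a short path from $x$ to $y$ must use a reversed arc.
It follows that $(x,y)$ is tight: its path is $x,x^*,y$ if $x+y>n+1$,
is $x,y^*,y$ if $x+y<n+1$, and is the arc $(x,y)$ if $x+y=n+1$.
For $i<i^*$ there is a path from $i$ to $i^*$ through $(n+1)/2$, so the diameter is $2$.
The reversed arcs are tight pairs. Any other arc $(u,v)$ lies on the path of $(u^*,v)$ if $u+v<n+1$,
and on the path of $(u,v^*)$ if $u+v>n+1$. Thus all arcs are essential.

\section{Separated sets}

In this section we prove Theorem \ref{separated}.
We first reduce it to the construction of an injection, which we then carry out in two steps.
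The first step consists of three local rules.
The second is a greedy procedure for the arcs missed by these rules.

\subsection{Direct arcs and spare pairs}

Let $F$ be a separated set in a digraph $D$ on $n$ vertices.
Throughout this section $x\to y$ means $(x,y)\in F$, and $x\leftrightarrow y$ means that $x\to y$ and $y\to x$.
The \emph{reverse} of a pair $(x,y)$ is $(y,x)$.

For each $e\in F$ fix a tight pair $\phi(e)$ whose path contains $e$ and no other arc of $F$.
Then $\phi$ is injective. We call $e\in F$ \emph{direct} if $\phi(e)=e$, and let
\[ U=\{\phi(e): e\in F \text{ is not direct}\}.\]
The path of any pair in $U$ has length $2$, so $U$ is disjoint from $F$.
A pair is \emph{spare} if it is not in $F\cup U$.
We will use the following observation repeatedly.

\begin{fact}\label{twopath}
Suppose $x\to w\to y$ and $x\ne y$. Then $(x,y)$ is neither a direct arc nor a member of $U$.
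In particular, $(x,y)$ is spare unless $x\to y$.
\end{fact}

\begin{proof}
There is no path of length $2$ from the tail of a direct arc to its head,
and the only short path for a pair in $U$ has an arc outside $F$.
\end{proof}

Fix a maximal matching $M$ in the graph on $V(D)$ whose edges are the sets $\{x,y\}$ with $x\leftrightarrow y$.
If $v$ is matched we write $v'$ for its partner, and we call $(v,v')$ an \emph{arc of $M$}.
Let $I$ be the set of unmatched vertices. By maximality there are no $x,y\in I$ with $x\leftrightarrow y$.

\begin{lemma}\label{injection}
The direct arcs that are not arcs of $M$ can be given distinct spare pairs.
\end{lemma}

\noindent{\em Proof of Theorem \ref{separated}.}
Let $t$ be the number of direct arcs. Then $|U|=|F|-t$,
and by Lemma \ref{injection} there are at least $t-2|M|$ spare pairs. Counting all pairs gives
\[ n(n-1)\ge|F|+(|F|-t)+(t-2|M|),\]
so $|F|\le\binom n2+|M|\le n^2/2$. \qed

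\medskip

It remains to prove Lemma \ref{injection}.
We give out the spare pairs in four rounds, and say that an arc is \emph{paid} once it has received one.

\subsection{The first three rounds}

\nib{Round 1.} Consider any direct arc $(u,v)$ that has a matched end and is not an arc of $M$.
If $u$ is matched we give it $(u',v)$. Otherwise we give it $(u,v')$.

\medskip

These pairs are spare. Indeed, in the first case $u'\ne v$ and $u'\to u\to v$.
We cannot have $u'\to v$, as then $u\to u'\to v$ would contradict Fact \ref{twopath} for the direct arc $(u,v)$.
So $(u',v)$ is spare by Fact \ref{twopath}. The second case is symmetric.
The pair given determines the arc, so no pair is given twice. Every pair given has a matched vertex.
Also, for $z\in I$ and matched $c$,
\begin{equation}\label{roundone}
\text{in Round 1, $(c,z)$ can only be given to $(c',z)$, and $(z,c)$ can only be given to $(z,c')$.}
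\end{equation}

The arcs still to be paid are the direct arcs with both ends in $I$; we call them \emph{inner}.
If $g=(a,b)$ is inner then $(b,a)\notin F$, so $(b,a)$ is spare or in $U$.
Suppose that $(b,a)\in U$, and let $b,c,a$ be its path.
The \emph{witness} of $g$ is the arc $e\in F$ with $\phi(e)=(b,a)$.
\begin{itemize}
\item If the witness is $(c,a)$ we say that $g$ is \emph{outgoing} with \emph{centre} $a$.
\item If the witness is $(b,c)$ we say that $g$ is \emph{incoming} with \emph{centre} $b$.
\end{itemize}
Witnesses are not direct, and different inner arcs have different witnesses.
Reversing all arcs of $D$ exchanges outgoing and incoming arcs.
We will only use Round 1 through (\ref{roundone}) and the fact that its pairs have a matched vertex,
and these are both preserved by reversal. So we will give our arguments for outgoing arcs only.

\begin{fact}\label{reverse}
The reverse of a witness is not in $U$.
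\end{fact}

\begin{proof}
Let $(a,b)$ be outgoing with witness $(c,a)$. Then $(b,c)$ is an arc of $D$ that is not in $F$.
If $(a,c)\in U$ then its path must be $a,b,c$, and so $(a,c)=\phi((a,b))$.
This is impossible, as $(a,b)$ is direct.
\end{proof}

\nib{Round 2.} Consider any inner arc $g$. If the reverse of $g$ is spare we give it to $g$.
Otherwise $g$ has a witness, and we give $g$ the reverse of its witness,
provided that this pair is spare and was not given in Round 1.

\medskip

The pairs given in Round 2 are reverses of distinct arcs of $F$, each of which is an inner arc or a witness.
The reverse of an inner arc has no matched vertex, so was not given in Round 1. Thus no pair has been given twice.

\begin{fact}\label{afterTwo}
Suppose that an outgoing arc with centre $z$ and witness $(c,z)$ is unpaid after Round 2.
Then $c$ is matched, and either $z\to c$, or $(z,c')$ is a direct arc.
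\end{fact}

\begin{proof}
By Fact \ref{reverse}, either $(z,c)\in F$ or $(z,c)$ was given in Round 1.
In the first case $z\leftrightarrow c$ and $z\in I$, so $c$ is matched.
In the second case $c$ is matched because $z$ is not, and $(z,c')$ is direct by (\ref{roundone}).
\end{proof}

\nib{Round 3.} To each unpaid outgoing arc with centre $z$ and witness $(c,z)$ we give $(c',z)$,
and to each unpaid incoming arc with centre $z$ and witness $(z,c)$ we give $(z,c')$,
in each case provided that the pair is spare and was not given in Rounds 1 or 2.

\medskip

Here the pair determines the witness, so again no pair is given twice.
Every pair given in Round 3 has a matched vertex.
We call an inner arc \emph{residual} if it is unpaid after Round 3.

For $z\in I$ we define
\[ N(z)=\{q:\ z\leftrightarrow q, \text{ and either } z\to q' \text{ or } q'\to z\}.\]
This makes sense, as any $q$ with $z\leftrightarrow q$ is matched.

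\begin{lemma}\label{demand}
Each $z\in I$ is the centre of at most $2|N(z)|$ residual arcs.
\end{lemma}

\begin{proof}
There are $2|N(z)|$ arcs of $F$ between $z$ and $N(z)$.
We will associate a different one of them with each residual arc that has centre $z$.

Let $g$ be an outgoing residual arc with centre $z$ and witness $(c,z)$. By Fact \ref{afterTwo}, $c$ is matched.
As $c'\to c\to z$, either $c'\to z$ or $(c',z)$ is spare.
If it is spare then it was given in Rounds 1 or 2, since $g$ was not paid in Round 3.
It was not given in Round 1, by (\ref{roundone}) and because $(c,z)$ is not direct.
So its reverse is an inner arc or a witness, and it is not inner as $c'$ is matched. We deduce that
\begin{equation}\label{alternative}
c'\to z\quad\text{or}\quad(z,c')\text{ is a witness.}
\end{equation}

If $z\to c$ then $z\leftrightarrow c$, so $c\in N(z)$ by (\ref{alternative}).
In this case we associate $g$ with its witness $(c,z)$.
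Otherwise $(z,c')$ is direct by Fact \ref{afterTwo}. Then it is not a witness, so $c'\to z$ by (\ref{alternative}).
Thus $z\leftrightarrow c'$ and $c\to z$, so $c'\in N(z)$. In this case we associate $g$ with $(z,c')$.
Similarly, an incoming residual arc with witness $(z,c)$ is associated with $(z,c)$ or with the direct arc $(c',z)$.

To see that the association is injective, note that if the associated arc is not direct then it is the witness,
and if it is direct then we recover the witness by reversing it and replacing its matched end by the partner of that end.
\end{proof}

\subsection{The residual arcs}

The \emph{reserve} of an outgoing residual arc $(z,b)$ is the set of pairs $(q,b)$ with $q\in N(z)$.
The reserve of an incoming residual arc $(a,z)$ is the set of pairs $(a,q)$ with $q\in N(z)$.
Every pair in a reserve has exactly one matched vertex; this comes first for outgoing arcs and second for incoming arcs.
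It follows that different residual arcs with the same centre have disjoint reserves.
The next lemma is the reason for the condition on $q'$ in the definition of $N(z)$.

\begin{lemma}\label{reserve}
Every pair in a reserve is spare, and was not given in Rounds 1, 2 or 3.
\end{lemma}

\begin{proof}
Let $(z,b)$ be an outgoing residual arc and $q\in N(z)$.
Recall that $(z,b)$ is direct and $(b,z)\in U$. By Fact \ref{twopath},
\begin{equation}\label{nopaths}
\text{there is no $w$ with $z\to w\to b$, and no $w$ with $b\to w\to z$.}
\end{equation}
As $z\leftrightarrow q$, this shows that neither $(q,b)$ nor $(b,q)$ is in $F$.
Since $q\to z\to b$, the pair $(q,b)$ is spare. It was not given in Round 2, as its reverse is not in $F$.

Suppose that $(q,b)$ was given in Round 1 or Round 3.
In the first case $(q',b)$ is a direct arc, by (\ref{roundone}).
In the second case $(q',b)$ is the witness of an outgoing arc with centre $b$ that was unpaid after Round 2.
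In either case $q'\to b$, so we do not have $z\to q'$, by (\ref{nopaths}).
As $q\in N(z)$, we deduce that $q'\to z$.

In the first case, $q'\to z\to b$ contradicts Fact \ref{twopath} for the direct arc $(q',b)$.
In the second case, Fact \ref{afterTwo} gives $b\to q'$ or $b\to q$.
Since $q'\to z$ and $q\to z$, this contradicts (\ref{nopaths}).
\end{proof}

Reserves of arcs with different centres may overlap.
The last round works because any overlap produces two more spare pairs.

\begin{lemma}\label{twins}
Suppose that two residual arcs with centres $z\ne w$ have intersecting reserves.
Then $(z,w)$ and $(w,z)$ are spare, and were not given in Rounds 1, 2 or 3.
\end{lemma}

\begin{proof}
We can assume that the common pair is $(q,b)$ with $q$ matched.
Then the arcs are the outgoing arcs $(z,b)$ and $(w,b)$, and $q\in N(z)\cap N(w)$.
We cannot have $z\to w$, as then $z\to w\to b$ would contradict Fact \ref{twopath} for the direct arc $(z,b)$.
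Similarly, we cannot have $w\to z$. As $z\to q\to w$ and $w\to q\to z$, both pairs are spare.
They were not given in Rounds 1 or 3, as they have no matched vertex,
nor in Round 2, as their reverses are not in $F$.
\end{proof}

\noindent{\em Proof of Lemma \ref{injection}.}
After the first three rounds only the residual arcs are unpaid.
In Round 4 we consider their centres one at a time, in any order, and pay all residual arcs with the current centre $z$.
Each pair that we give at this step will either be in the reserve of the arc receiving it,
or consist of $z$ and an earlier centre.

Suppose first that every residual arc with centre $z$ has a pair in its reserve that has not yet been given.
Then we give one such pair to each of them. These pairs are spare by Lemma \ref{reserve},
and are distinct as the reserves are disjoint.

Otherwise, there is a residual arc with centre $z$, say an outgoing arc $(z,b)$,
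such that all $|N(z)|$ pairs in its reserve have already been given.
By Lemma \ref{reserve} they were given in Round 4, at earlier steps.
Each has a matched vertex, so does not consist of two centres, and was therefore given to an arc from its own reserve.
Such an arc is outgoing and has the form $(w,b)$, where $w$ is an earlier centre.
No arc receives more than one pair, so we obtain $|N(z)|$ distinct earlier centres $w$.

By Lemma \ref{twins}, for each of these $w$ the pairs $(z,w)$ and $(w,z)$ are spare and were not given in the first three rounds.
Nor were they given at an earlier step of Round 4,
as any pair without a matched vertex given at such a step consists of two centres that precede $z$.
We have found $2|N(z)|$ unused spare pairs, each consisting of $z$ and an earlier centre.
By Lemma \ref{demand} they suffice to pay all residual arcs with centre $z$. \qed

\section{Large diameter}

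In this section we prove Theorem \ref{large}. We use two classical results.
A graph on $n$ vertices with no $4$-cycle has $O(n^{3/2})$ edges (K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}).
For fixed $t$, a graph on $n$ vertices with no complete tripartite subgraph $K_{t,t,t}$
has at most $(1/4+o(1))n^2$ edges (Erd\H{o}s and Stone \cite{ES}).

\begin{lemma}\label{nobypass}
Let $H$ be a digraph on $n$ vertices such that no arc $(u,v)$ has a path of length $2$, $3$ or $4$ from $u$ to $v$.
Then $e(H)\le(1/4+o(1))n^2$.
\end{lemma}

\begin{proof}
Let $G_1$ and $G_2$ be the graphs whose edges are the sets $\{x,y\}$ joined in $H$ by at least one arc and by two arcs, respectively.
Then $e(H)=e(G_1)+e(G_2)$. A $4$-cycle in $G_2$ would give an arc with a path of length $3$ from its tail to its head,
so $e(G_2)=O(n^{3/2})$.

Suppose that $G_1$ contains $K_{t,t,t}$, where $t$ is a sufficiently large constant.
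By three applications of the bipartite Ramsey theorem, we find three disjoint sets of size $2$
such that between any two of them $H$ has all four arcs in one direction.
If the three directions form a transitive triangle then some arc has a path of length $2$ from its tail to its head.
If they form a cyclic triangle then some arc has such a path of length $4$.
Both are impossible, so $e(G_1)\le(1/4+o(1))n^2$.
\end{proof}

\noindent{\em Proof of Theorem \ref{large}.}
Let $D$ be diameter-$k$-critical on $n$ vertices, and choose the paths $P_e$ as in Subsection 2.1.
Call an arc $e$ \emph{long} if $P_e$ has length at least $k-2$.

If $e$ is not long then there is no path of length $2$, $3$ or $4$ from its tail to its head,
as substituting it for $e$ in $P_e$ would give a walk of length at most $k$ avoiding $e$.
By Lemma \ref{nobypass}, there are at most $(1/4+o(1))n^2$ such arcs.

Now suppose that $e$ is long. The number of subpaths of $P_e$ with $e$ as their first or last arc equals the length of $P_e$,
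so is at least $k-2$. We charge $e$ to the pair of ends $(s,t)$ of each of these subpaths.
By Fact \ref{subpath}, $e$ is then the first arc of every shortest path from $s$ to $t$, or the last arc of every such path.
Thus each pair is charged by at most two arcs, and there are at most $2n^2/(k-2)$ long arcs. This proves the upper bound.

For the lower bound, take disjoint sets $V_1,\dots,V_k$ and all arcs from $V_i$ to $V_{i+1}$, with indices modulo $k$.
Let $V_3,\dots,V_k$ be single vertices, and divide the other vertices as equally as possible between $V_1$ and $V_2$.
For large $n$ this digraph has diameter $k$ and $(1/4-o(1))n^2$ arcs.
Any walk from $V_i$ to $V_{i+1}$ has length congruent to $1$ modulo $k$,
so after deleting any arc the distance from its tail to its head is at least $k+1$. Thus the digraph is critical. \qed

\section{Concluding remarks}

The upper bound in Theorem \ref{main} uses only that every arc is essential.
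It therefore applies to any digraph, strongly connected or not, in which no arc can be deleted
without changing the set of pairs at distance at most $2$.
In other words, if $A$ is an $n\times n$ Boolean matrix with ones on the diagonal,
and changing any off-diagonal one to a zero changes the Boolean square $A^2$, then $A$ has at most $(1/2+o(1))n^2$ ones.
The same bound holds for the number of arcs in any inclusion-minimal $2$-spanner of an unweighted digraph.

The main question left open is whether the error term can be removed, that is, whether $f(n,2)=\lfloor n^2/2\rfloor$ for all $n\ge3$.
This would extend the bound of Das and Fox \cite{DF} to digraphs.
Our only loss comes from the set $X$ in Lemma \ref{clean},
which is needed because one tight pair can be responsible for both arcs on its path.
Fox's proof of the removal lemma \cite{Fox} bounds this loss by $n^2/2^{c\log^* n}$ for some absolute $c>0$.
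For graphs, F\"uredi removed the error term by showing that a nearly extremal example is nearly bipartite.
The constructions of Subsection \ref{constructions} show that this is false for digraphs,
so a similar approach would have to deal with a much larger family of examples.
For fixed $k\ge11$ and large $n$ the bound $n^2/2$ does hold, by Theorem \ref{large}.

It would also be interesting to determine the asymptotics of $f(n,k)$ for each $k\ge3$.
The balanced blowup of a directed triangle shows that $f(n,3)\ge(1/3-o(1))n^2$.
Is $f(n,k)=(\max\{1/k,1/4\}+o(1))n^2$ for every fixed $k\ge2$?
Theorem \ref{main} is the case $k=2$, and Theorem \ref{large} shows that this constant is correct in the limit $k\to\infty$.

\end{document}
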